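\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf Norm of the Goldstone boson and the continuum limit\\
of the ladder Schwinger-Dyson equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{center}
{\bf Abstract}
\end{center}

\begin{quote}
We bound the canonical norm $f^2$ of the Goldstone bound state in the ladder approximation, keeping all Dirac components of its amplitude. For a positive self-energy the state is nondegenerate. If the interaction is cut off by a running coupling, its norm is positive and no channel contains a tachyon. For quenched planar QED we obtain a necessary and sufficient condition for the norm to stay finite in the continuum limit, under any tuning of the coupling. The condition holds in the Landau gauge, although the integral proposed by Cheng and Kuo diverges there. It fails in every gauge $\xi>0$, where $4\pi^2f^2\simeq\frac{\xi}{3+\xi}\,m^2\ln(\Lambda/m^2)$.
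\end{quote}

\vspace{20pt}

\noindent {\bf I. Introduction}
\vspace{10pt}

Dynamical breaking of chiral symmetry should produce both a fermion mass and a massless pseudoscalar bound state. In the ladder approximation the two are closely tied. If $S^{-1}=i\gamma\cdot p\,A+B$ solves the Schwinger-Dyson (SD) equation, then $B\gamma_5$ solves the Bethe-Salpeter (BS) equation at zero total momentum.$^{1,2}$ This solution describes a particle only if its norm is finite and positive. Neither property is automatic, and ladder equations are known to have solutions of negative norm.$^3$

Cheng and Kuo$^4$ proposed that a solution of the SD equation is symmetry-breaking precisely when
\begin{equation}
N=\int_0^\Lambda dx\,\frac{xB^2}{xA^2+B^2},\qquad x=p^2, \label{N}
\end{equation}
is finite. From the linearized equation in the Landau gauge they concluded that quenched planar QED has no symmetry-breaking continuum limit. The more common view, due to Miransky and others,$^5$ is that a limit exists if the coupling $\alpha$ is tuned to $\pi/3$. The norm is usually estimated by the Pagels-Stokar formula$^6$ or an approximate refinement of it,$^7$ or computed numerically.$^8$ Other gauges have also been studied numerically.$^9$ We recall that mean-field scaling has been reported for them,$^{10}$ which suggests a logarithmically divergent norm. The recent mathematical work concerns the SD equation alone. Watanabe$^{11}$ proved that the cutoff Landau-gauge equation has a nontrivial solution for $\alpha>2\pi/3$, and Roberts$^{12}$ gave existence theorems for QCD-like kernels. We know of no proof that the full ladder norm is positive, or that it has a continuum limit.

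In this work we prove two-sided bounds on that norm, $f^2$, without linearizing and without dropping any amplitude. They lead to a different condition. Let $m=B(0)/A(0)$, and let the gauge parameter $\xi\ge0$ range over a bounded set. For positive solutions of quenched planar QED with $\Lambda/m^2$ large we find
\begin{equation}
f^2\;\asymp\;E\equiv\int_0^\Lambda dx\,\frac{B^2}{xA^2+B^2}\;\asymp\;m^2\Big(1+\xi\ln\frac{\Lambda}{m^2}\Big), \label{E}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. The integrand has one power of $x$ fewer than that of Eq.\eqref{N}. It follows that the negative conclusion of Ref.~4 holds in every gauge $\xi>0$, however the coupling is tuned. In the Landau gauge it does not hold: $f^2/m^2$ tends to a finite positive limit.

The bounds come from comparing every Dirac channel with the pseudoscalar one, in the spirit of the QCD mass inequalities.$^{13}$ They also apply to ladder models with a running coupling.

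\vspace{10pt}
\noindent {\bf II. The Ladder Equations}
\vspace{10pt}

We work in Euclidean space with hermitian $\gamma$ matrices and no infrared cutoff. With $\hat k=k/|k|$ and $\xi\ge0$, the interaction is
\begin{equation}
\begin{split}
(VX)(p)&=\int_{q^2<\Lambda}d^4q\,D_{\mu\nu}(p-q)\,\gamma_\mu X(q)\gamma_\nu,\\
D_{\mu\nu}(k)&=\frac{\lambda(k^2)}{\pi^2k^2}\big[\delta_{\mu\nu}-(1-\xi)\hat k_\mu\hat k_\nu\big].
\end{split}
\end{equation}
Two cases are treated together. In {\it quenched planar QED}, $\lambda=\alpha/4\pi$ is constant and $\Lambda<\infty$. For a {\it running coupling}, $\Lambda=\infty$, and $\lambda(k^2)$ is positive, bounded, and tends to zero at infinity.

The SD equation is $S^{-1}=i\gamma\cdot p+VS$. We write
\begin{equation}
\begin{gathered}
M=B/A,\qquad \Delta=xA^2+B^2,\qquad \tan\theta=M/\sqrt x,\\
S=\Delta^{-1/2}U,\qquad U=\sin\theta-i\gamma\cdot\hat p\,\cos\theta .
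\end{gathered}
\end{equation}
The matrix $U$ is unitary, and $\gamma_5U\gamma_5=U^\dagger$. The scalar part of the SD equation is
\begin{equation}
B=V(B/\Delta). \label{SD}
\end{equation}
By a {\it positive solution} we mean one with $A,B>0$ which is regular in the following sense: $S^{-1}$ has a bounded and Lipschitz gradient on $\mathbb R^4$, $\Delta\ge c(1+p^2)$ for some $c>0$, and $N<\infty$. For QED at finite cutoff, regularity will be seen to follow from continuity. For a running coupling it is an assumption, compatible with the usual falloff of $B$ as $1/p^2$ up to logarithms.

At total momentum $P$ the BS equation is $\Gamma=-V(S_+\Gamma S_-)$, where the subscripts denote the arguments $p\pm P/2$. Setting $\Gamma=\Delta^{1/2}\psi\gamma_5$ turns it into $\psi=K\Pi_P\psi$, with
\begin{equation}
K=\Delta^{-1/2}V\Delta^{-1/2},\qquad
\Pi_P\psi=e_P\,U_+\psi U_-^\dagger,\qquad
e_P=\frac{\Delta}{\sqrt{\Delta_+\Delta_-}} .
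\end{equation}
These operators act on the Hilbert space $\mathcal H$ of all $4\times4$ matrix functions on $p^2<\Lambda$, with $|\psi|^2=\frac14{\rm tr}\,\psi^\dagger\psi$ and $\|\psi\|^2=\int d^4p\,|\psi|^2$. Here $K$ is self-adjoint and $\Pi_0$ is unitary. By Eq.\eqref{SD}, the function $\psi_0=\sin\theta$, which corresponds to $\Gamma=B\gamma_5$, satisfies
\begin{equation}
K\psi_0=\Pi_0\psi_0=\psi_0,\qquad \|\psi_0\|^2=\pi^2N. \label{psi0}
\end{equation}

We shall prove that this eigenvalue is simple and continues to an eigenvalue $\nu(P)$ of $K\Pi_P$ of the form
\begin{equation}
1-\nu(P)=\frac{2\pi^2f^2}{N}\,P^2+o(P^2). \label{nu}
\end{equation}
This defines $f^2$. If $f^2\neq0$, the sum of the ladder graphs has the pole
\begin{equation}
(1-K\Pi_P)^{-1}K\simeq\frac{|\psi_0\rangle\langle\psi_0|}{2\pi^4f^2P^2},\qquad P\to0 . \label{pole}
\end{equation}
Thus $f^2$ is the canonical norm of $B\gamma_5$. The numerical factor is the one customary for the squared decay constant with one color. After the fermion field is normalized at zero momentum, its coupling to the Goldstone boson is proportional to $m/f$. We therefore call a sequence of solutions with $\Lambda/m^2\to\infty$ a {\it symmetry-breaking continuum limit} if $f^2/m^2$ eventually stays between two positive constants.

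The integral $N$ does not appear in Eq.\eqref{pole}. To see its meaning, multiply the BS kernel by a number $r$ while holding $S$ fixed. The pole moves to $r\nu(P)=1$, so that $N=2\pi^2f^2\,dP^2/dr$ at $r=1$. This is Nakanishi's form of the normalization condition.$^3$ The condition of Ref.~4 results if the derivative is taken to be finite. We shall find that it can diverge while $f^2$ converges.

\vspace{10pt}
\noindent {\bf III. Norm of the Goldstone Bound State}
\vspace{10pt}

We first collect some properties of $K$. The angular average of $(p-q)^{-2}$ is $1/\max(p^2,q^2)$. The Schur test with the function $1/q^2$ then gives
\begin{equation}
\Big\|\frac{1}{\pi^2\,|p|\,(p-q)^2\,|q|}\Big\|\le4 \label{hardy}
\end{equation}
for the operator with this kernel on $L^2(\mathbb R^4)$. Now remove from the kernel of $K$, in turn, the regions $|p-q|>a$, $|p-q|<1/a$ and $|p|>a^3$. By Eq.\eqref{hardy} and Young's inequality, the change in operator norm vanishes as $a\to\infty$. What remains is Hilbert-Schmidt, so $K$ is compact.

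Classify the Dirac matrices by their rank, the number of factors in an antisymmetrized product of $\gamma$'s. Write $\mathcal H=\mathcal H_0\oplus\mathcal H_{12}\oplus\mathcal H_{34}$ accordingly. The hermitian map $X\mapsto\gamma_\mu X\gamma_\mu-(1-\xi)\,\gamma\cdot\hat k\,X\,\gamma\cdot\hat k$ preserves rank. Its eigenvalues are
\begin{equation}
\begin{array}{ll}
\text{rank 0:}& 3+\xi,\\
\text{rank 1:}& \xi-3\ \text{ on }\gamma\cdot\hat k,\qquad -1-\xi\ \text{ otherwise},\\
\text{rank 2:}& \pm(1-\xi).
\end{array} \label{table}
\end{equation}
Those of ranks 3 and 4 are the negatives of those of ranks 1 and 0. Commutation with $\gamma\cdot p$ annihilates rank 0, exchanges ranks 1 and 2, and exchanges ranks 3 and 4. Since $U$ is the exponential of a multiple of $\gamma\cdot p$, the operator $\Pi_0$ also preserves the three subspaces.

Let $K_0$ be the restriction of $K$ to $\mathcal H_0$. Its kernel is strictly positive. We use the Perron-Frobenius-Jentzsch theorem: for a compact self-adjoint operator with such a kernel, the norm is a simple eigenvalue with a positive eigenfunction, and all other eigenvalues are smaller in modulus. Since $\psi_0>0$ cannot be orthogonal to that eigenfunction, Eqs.\eqref{psi0} and \eqref{table} give
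\begin{equation}
\|K_0\|=1,\qquad |K\psi|\le K_0|\psi|\quad\text{pointwise}. \label{dom}
\end{equation}

Let $J\psi=\gamma_5\psi\gamma_5$, which is $+1$ on even ranks and $-1$ on odd ranks. Let $H$ be the self-adjoint operator $JK$ on $\mathcal H_{12}$. We claim that
\begin{equation}
\kappa\equiv\|H\|<1. \label{kappa}
\end{equation}
For $\xi>0$, Eq.\eqref{table} gives $\kappa\le\max(|3-\xi|,1+\xi)/(3+\xi)<1$. For $\xi=0$, suppose $\kappa=1$. By compactness there is an eigenfunction $\psi$ with $|\langle\psi,H\psi\rangle|=\langle|\psi|,K_0|\psi|\rangle=\|\psi\|^2$. The second equality makes $|\psi|$ proportional to $\psi_0$, so $\psi$ is nonzero almost everywhere. The first then makes $\psi(q)$ proportional to $\gamma\cdot(p-q)$ for almost all $p$ and $q$. This is impossible, and Eq.\eqref{kappa} follows.

For constant $\lambda$ we need a bound uniform in $\Lambda$. In position space, $V$ is a positive constant times the map
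\[
X\mapsto\frac1{z^2}\Big[\frac{1+\xi}{2}\,\gamma_\mu X\gamma_\mu+(1-\xi)\,\gamma\cdot\hat z\,X\,\gamma\cdot\hat z\Big].
\]
The bracket has the eigenvalue $3+\xi$ on rank 0, the eigenvalues $-2\xi$ and $-2$ on rank 1, and $\pm(1-\xi)$ on rank 2. Hence $K_0\ge0$. Comparing $H$ with $K_0$ acting on each matrix element, we find $-(1-\xi)\le(3+\xi)H\le2$ for $\xi\le1$. Together with the previous bound for $\xi\ge1$, this gives in QED
\begin{equation}
\kappa\le\frac{\max(2,1+\xi)}{3+\xi},\qquad\text{and}\qquad -\frac13\le H\le\frac23\quad\text{if }\xi=0. \label{kQED}
\end{equation}

The norm will be expressed through two integrals over the propagator, in which a prime denotes $d/dx$:
\begin{equation}
I_1=\int_0^\Lambda\! dx\,\sin^2\theta\,\Big(\frac{x^2\Delta'}{\Delta}\Big)',\qquad
I_2=\int_0^\Lambda\! dx\,\sin^2\theta\,\big(3\cos^2\theta+4x^2\theta'^2\big).
\end{equation}

{\bf Theorem 1:} For every positive solution, in any gauge $\xi\ge0$, the following hold.

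(a) The eigenvalue 1 of $K\Pi_0$ is isolated and algebraically simple in $\mathcal H$.

(b) Eq.\eqref{nu} holds, with
\begin{equation}
16\pi^2f^2=I_1+\zeta I_2,\qquad \frac{1-\kappa}{1+\kappa}\le\zeta\le\frac{1+\kappa}{1-\kappa}. \label{main}
\end{equation}
For QED in the Landau gauge, $\frac15\le\zeta\le2$.

(c) For a running coupling, $I_1\ge0$, so that $f^2>0$. Moreover $K\Pi_P$ has spectral radius less than 1 for every real $P\ne0$. The ladder series thus converges in all channels at spacelike momenta, and there is no tachyon.

\vspace{6pt}
{\bf Proof:} (a) The operator $K\Pi_0$ is a compact contraction, so its eigenvalue 1 is isolated and has no Jordan block. The eigenvalue is simple in $\mathcal H_0$, and absent from $\mathcal H_{12}$ by Eq.\eqref{kappa}.

Suppose $\psi=K\Pi_0\psi$ in $\mathcal H_{34}$. Then $K$ preserves the norm of $\Pi_0\psi$. Since $K(\phi\gamma_5)=-(K\phi)\gamma_5$, the operator $K$ has norm at most $\kappa$ on rank 3 and acts as $-K_0$ on rank 4. Hence $\Pi_0\psi=c\psi_0\gamma_5$ and $\psi=-c\psi_0\gamma_5$. If $c\neq0$, this requires $U^2=-1$, that is $\sin\theta=0$, contrary to $B>0$.

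(b) Put $P=tn$ with $|n|=1$, and let $\partial=n\cdot\partial/\partial p$. By regularity, $U$ and $\ln\Delta$ have bounded Lipschitz gradients. Therefore $\Pi_P=\Pi_0+t\Pi_1+O(t^2)$ in operator norm, where
\[
\Pi_1\psi=\tfrac12\big(\partial U\,\psi\,U^\dagger-U\,\psi\,\partial U^\dagger\big).
\]
Define
\[
h=\Pi_1^\dagger\psi_0=\sin\theta\;\partial U^\dagger\,U,\qquad R=J\Pi_0 .
\]
Then $\Pi_1\psi_0=Jh$. The matrix $h$ is traceless and has no part of rank above 2, so $h\in\mathcal H_{12}$. Since $J\Pi_0J=\Pi_0^{-1}$, the unitary operator $R$ has square 1 and is self-adjoint. From $\Pi_0h=\sin\theta\,U\partial U^\dagger=-Jh$ we obtain
\begin{equation}
Rh=-h. \label{Rh}
\end{equation}

By (a), the perturbed eigenvector can be written as $\psi_t=\psi_0+t\psi_1+o(t)$, with $\psi_t-\psi_0$ orthogonal to $\psi_0$. Pairing the eigenvalue equation with $\psi_0$ gives the exact relation
\begin{equation}
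(\nu-1)\|\psi_0\|^2=\langle\psi_0,(\Pi_P-\Pi_0)\psi_t\rangle . \label{exact}
\end{equation}
The term of order $t$ vanishes, because $Jh$ is traceless. The eigenvalue equation at order $t$ is then $(1-K\Pi_0)\psi_1=KJh$. Thus $\psi_1\in\mathcal H_{12}$, and
\begin{equation}
(1-HR)\psi_1=Hh. \label{psi1}
\end{equation}
The function $\psi_1$ consists of the axial-vector and tensor amplitudes of the bound state.

Next, dominated convergence gives
\begin{align*}
\langle\psi_0,(\Pi_0-\Pi_P)\psi_0\rangle
&=\int d^4p\,\sin^2\theta\,\Big[1-e_P\big(1-\tfrac12|U_+-U_-|^2\big)\Big]\\
&=t^2\int d^4p\,\sin^2\theta\,\Big[\tfrac18\partial^2\ln\Delta+\tfrac12|\partial U|^2\Big]+o(t^2).
\end{align*}
The angular averages of $\partial^2\ln\Delta$ and $|\partial U|^2$ are $(x^2\Delta'/\Delta)'/x$ and $(3\cos^2\theta+4x^2\theta'^2)/4x$. With $d^4p=\pi^2x\,dx$, the last integral is $\pi^2(I_1+I_2)/8$, and $\|h\|^2=\pi^2I_2/4$. Define $\zeta$ by
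\begin{equation}
\langle h,\psi_1\rangle=\tfrac12(1-\zeta)\|h\|^2 . \label{zeta}
\end{equation}
Then Eq.\eqref{exact} becomes Eq.\eqref{nu}, with $16\pi^2f^2=I_1+\zeta I_2$.

It remains to bound $\zeta$. Let $\omega=R(\psi_1-h)$. Eqs.\eqref{Rh}, \eqref{psi1} and \eqref{zeta} give
\[
(H-R)\omega=h,\qquad \langle h,\omega\rangle=\tfrac12(1+\zeta)\|h\|^2 .
\]
Split $\mathcal H_{12}$ into the eigenspaces $R=\pm1$, and eliminate the $+$ component of $\omega$. Because $h$ lies in the $-$ eigenspace, we get $\langle h,\omega\rangle=\langle h,\Sigma^{-1}h\rangle$, where
\[
\Sigma=1+H_{--}+H_{-+}(1-H_{++})^{-1}H_{+-} .
\]
Completing the square shows that, for $\phi$ in the $-$ eigenspace,
\[
\langle\phi,\Sigma\phi\rangle=\max_{R\chi=\chi}\Big[\langle\phi+\chi,H(\phi+\chi)\rangle+\|\phi\|^2-\|\chi\|^2\Big].
\]
Suppose $-\kappa_-\le H\le\kappa_+$ with $0\le\kappa_\pm<1$. The choice $\chi=0$ gives $\Sigma\ge1-\kappa_-$. The bracket is at most $(1+\kappa_+)\|\phi\|^2-(1-\kappa_+)\|\chi\|^2$, so $\Sigma\le1+\kappa_+$. Therefore
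\[
\frac{1-\kappa_+}{1+\kappa_+}\le\zeta\le\frac{1+\kappa_-}{1-\kappa_-}.
\]
Eqs.\eqref{kappa} and \eqref{kQED} now give (b). For later use we note that Eqs.\eqref{psi1} and \eqref{zeta} also imply
\begin{equation}
|\zeta-1|\le\frac{2}{1-\kappa}\,\frac{\|Hh\|}{\|h\|}. \label{zeta1}
\end{equation}

(c) The function $e_P$ is bounded above and away from zero. So $K\Pi_P$ is similar to $e_P^{1/2}Ke_P^{1/2}$ times a unitary operator. By Eq.\eqref{dom}, its spectral radius is at most the norm of $K_P=e_P^{1/2}K_0e_P^{1/2}$.

Put $\sigma=B/\Delta$. As $\Lambda=\infty$, the operator $V$ commutes with translations. The Schwarz inequality and Eq.\eqref{SD} then give
\[
V\sqrt{\sigma_+\sigma_-}\le\sqrt{(V\sigma_+)(V\sigma_-)}=\sqrt{B_+B_-}.
\]
Equality at any point would make $\sigma_+/\sigma_-$ constant. The constant is 1, as one sees at $p=0$, so $\sigma$ would have period $P$. But $\sigma$ is positive and vanishes at infinity, so the inequality is strict for $P\ne0$. It states that $K_P\chi<\chi$ for the square-integrable function $\chi=(\sin\theta_+\sin\theta_-)^{1/2}$. Pairing with the positive eigenfunction of $K_P$ gives $\|K_P\|<1$.

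Finally, apply $K_P\le1$ to the vector $e_P^{-1/2}\psi_0$. This gives
\[
0\le\int d^4p\,\sin^2\theta\,(e_P^{-1}-1)=\frac{\pi^2}{8}I_1t^2+o(t^2),
\]
so $I_1\ge0$. $\square$

\vspace{10pt}
\noindent {\bf IV. Application to Quenched Planar QED}
\vspace{10pt}

Let $g=(3+\xi)\alpha/4\pi$ and $\rho=\xi/(3+\xi)<1$. After the angular integration, the SD equation takes the familiar form
\begin{equation}
\begin{split}
B(x)&=g\Big[\frac1x\int_0^xdy\,\frac{yB}{\Delta}+\int_x^\Lambda dy\,\frac{B}{\Delta}\Big],\\
A(x)&=1+\rho g\Big[\frac1{x^2}\int_0^xdy\,\frac{y^2A}{\Delta}+\int_x^\Lambda dy\,\frac{A}{\Delta}\Big].
\end{split} \label{AB}
\end{equation}
As is usual in the Landau gauge,$^{14}$ we pass to an initial value problem:
\begin{equation}
B'(x)=-g\int_0^1dt\,t\,\frac{B}{\Delta}(tx),\qquad
A'(x)=-2\rho g\int_0^1dt\,t^2\,\frac{A}{\Delta}(tx). \label{ivp}
\end{equation}
For $A(0),B(0)>0$, Picard iteration gives a unique smooth solution for as long as $A,B>0$. Both functions are nonincreasing. They and their derivatives depend continuously on $g\ge0$ and $\rho$. For $x>\Lambda$ the SD equation gives $B\propto1/x$ and $A-1\propto1/x^2$, with first derivatives continuous at $\Lambda$. Every continuous solution of Eq.\eqref{AB} with $A,B>0$ is therefore regular.

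Let a dot denote $x\,d/dx$, and define
\[
u=-\dot B/B,\qquad v=-\dot A/A,\qquad G=g/A^2,\qquad W=gx/\Delta=G\cos^2\theta .
\]
Then $u$ and $v$ are nonnegative, vanish at $x=0$, and obey
\begin{equation}
\dot u=W-u+u^2,\qquad \dot v=2\rho W-2v+v^2,\qquad \dot G=2vG. \label{ric}
\end{equation}
By Eq.\eqref{AB}, $(xB)'=g\int_x^\Lambda dy\,B/\Delta$, so $\Lambda$ is the first point at which $u=1$. For a general solution of Eq.\eqref{ivp} we take this as the definition of $\Lambda\le\infty$. We also set
\[
\tau=1+2u-2v,\qquad \eta=\dot\Delta/\Delta=(1-2v)\cos^2\theta-2u\sin^2\theta ,
\]
so that $\dot\theta=-\frac12\tau\sin\theta\cos\theta$. Five estimates hold on $[0,\Lambda]$.

\vspace{4pt}
1. {\it $v\le2\rho u$.} Indeed, $w=2\rho u-v$ vanishes at $x=0$ and satisfies
\[
\dot w+(2-2\rho u-v)w=2\rho u\,[1+(1-2\rho)u]\ge0 .
\]
It follows that $xB$ and $x^2A$ increase, so the solution stays positive up to $\Lambda$. It also follows that $-1\le\tau\le3$ and $-3\le\eta\le1$.

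2. {\it $W\le5u$.} We have $\dot W/W=1-\eta\le4$, so $W(tx)\ge t^4W(x)$ for $t\le1$. Then $\dot u+u\ge W$ gives $u(x)\ge\int_0^1dt\,W(tx)\ge W(x)/5$.

3. {\it If $G(x)\le\delta\le\frac14$, then $u<2\delta$ on $[0,x]$.} This holds because $W<\delta$ there, so $\dot u<0$ wherever $u=2\delta$. In particular, $G(\Lambda)>\frac14$ if $\Lambda$ is finite.

4. {\it $-(B^2)'\le g$, and}
\begin{equation}
\frac vG=2\rho\int_0^1dt\,t\,\cos^2\theta(tx)\,\frac{A(x)}{A(tx)}\le\rho . \label{vG}
\end{equation}
Both follow from Eq.\eqref{ivp}. For the first, use $B(x)B(tx)\le\Delta(tx)$.

5. {\it If $\rho\ge\delta>0$ and $G(x_1)\ge\delta$, then $\Lambda\le C(\delta)\,x_2$, where $x_2=\max(x_1,M^2(x_1))$.} To see this, put $x=x_2e^s$ with $s\ge0$. Then
\[
\frac1W=\frac1G+\frac{B^2}{gx}\le\frac1G+\frac{e^{-s}}{\delta}\le\frac2\delta .
\]
Hence $\dot v\ge\delta^2-2v$, which gives $G\ge\delta\exp[\delta^2(s-\frac12)]$. So $W\ge1$ once $s$ exceeds a number depending only on $\delta$. From there on $\dot u\ge\frac34$, and $u$ reaches 1 within a further interval $4/3$ of $s$.

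\vspace{4pt}
The rescaling $(A,B,g)\to(cA,cB,c^2g)$ preserves Eq.\eqref{ivp}. It leaves $M$, $u$, $v$, $G$, $K$ and $\Pi_P$ unchanged. When $\Lambda$ is finite, $v(\Lambda)<2$ allows us to choose $c$ so that $A(1-v/2)=1$ at $\Lambda$. This condition and $u(\Lambda)=1$ fix the two constants of integration and yield Eq.\eqref{AB}.

At given $\xi$ and $m$, the positive solutions are therefore labelled by $G_0=G(0)$. For $\xi>0$ every $G_0>0$ occurs, by estimate 5. For $\xi=0$ exactly the values $G_0=g>\frac14$ occur, by estimate 3 and the inequality $\dot u\ge W-\frac14$, in which $W\to g$ at large $x$. By continuous dependence, $\Lambda/m^2\to\infty$ as $G_0\downarrow0$ in the first case and as $g\downarrow\frac14$ in the second. Sequences with $\Lambda/m^2\to\infty$ thus exist in every gauge.

We now express the integrals in these variables. Put $d\mu=\sin^2\theta\cos^2\theta\,dx$ and $b=\Lambda\sin^2\theta(\Lambda)$. The integral in Eq.\eqref{E} is $E=\int_0^\Lambda\sin^2\theta\,dx$. Integrating by parts in $E$ and $I_1$, we have
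\begin{equation}
E=b+\!\int\!\tau\,d\mu,\quad I_1=b\,\eta(\Lambda)+\!\int\!\tau\eta\,d\mu,\quad I_2=\!\int\!(3+\tau^2\sin^2\theta)\,d\mu . \label{parts}
\end{equation}
Further, $g\sin^2\theta\,dx=WB^2dx/x$ and $2uB^2dx/x=|dB^2|$. Integrating the identity $x(uB^2)'=(W-u-u^2)B^2$ gives a sum rule:
\begin{equation}
gE=B^2(\Lambda)+\frac12\int(1+u)\,|dB^2|,\qquad\text{so that}\qquad \frac{m^2}{2G_0}\le E\le\frac{m^2}{G_0}. \label{sum}
\end{equation}
Estimate 2 bounds the ultraviolet tail, for any $X\le\Lambda$:
\begin{equation}
b+\int_X^\Lambda\sin^2\theta\,dx\le\frac{5B^2(X)}{g}. \label{tail}
\end{equation}

{\bf Theorem 2:} Take any sequence of positive solutions of Eq.\eqref{AB} with $\ell=\ln(\Lambda/m^2)\to\infty$. The coupling may vary arbitrarily along the sequence, and $\xi\ge0$ may vary in a bounded set.

(a) For all but finitely many terms,
\begin{equation}
\frac{E}{12}\le16\pi^2f^2\le21E,\qquad \frac{E}{m^2}\asymp1+\xi\ell . \label{crit}
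\end{equation}
The sequence is thus a symmetry-breaking continuum limit if and only if $E/m^2$ is bounded, or equivalently if and only if $\xi\ell$ is bounded.

(b) If $\xi$ tends to a positive limit, then
\begin{equation}
f^2=\frac{\xi}{3+\xi}\,\frac{m^2}{4\pi^2}\,\ln\frac{\Lambda}{m^2}\;[1+o(1)]. \label{log}
\end{equation}

(c) If $\xi=0$, then $\alpha\to\pi/3$. At fixed $m$, the self-energy converges to a positive function $B_*$ that solves Eq.\eqref{AB} with $\Lambda=\infty$. We have $N\to\infty$, whereas $f^2$ converges to a limit $f_*^2$ with
\begin{equation}
\tfrac15f_{PS}^2\le f_*^2\le2f_{PS}^2,\qquad m^2\le16\pi^2f_*^2\le24m^2 . \label{landau}
\end{equation}
Here $f_{PS}$ is the Pagels-Stokar value,
\[
f_{PS}^2=\frac1{4\pi^2}\int_0^\infty dx\,\frac{xB_*(B_*-\frac12xB_*')}{(x+B_*^2)^2}.
\]

{\bf Proof:} By the rescaling above and a choice of units, we take $A(0)=B(0)=m=1$ and $g=G_0$ in Eq.\eqref{ivp}. Estimate 1 then gives $B^2\le A$. Passing to subsequences, it suffices to prove (a) when $\xi$ converges.

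\vspace{4pt}
{\it Case 1: $\xi$ has a positive limit.} Estimate 5 with $x_1=0$ shows that $G_0\to0$. Hence $A,B\to1$ uniformly on bounded intervals, and $E\to\infty$ by Eq.\eqref{sum}.

Fix a small $\delta>0$. By estimate 3 there is eventually a point $x_\delta<\Lambda$ with $G(x_\delta)=\delta$, and $x_\delta\to\infty$. At this point $B^2\le A=(G_0/\delta)^{1/2}\to0$. By Eqs.\eqref{sum} and \eqref{tail}, both $b$ and the part of $E$ from $x>x_\delta$ are $o(E)$. The part from $x<2/\delta$ is also $o(E)$.

On $[0,x_\delta]$ we have $u\le2\delta$ and $v\le\delta$, so $\theta$ decreases. Since $M(2/\delta)\to1$, we eventually have $\sin^2\theta\le\delta$ on $[2/\delta,x_\delta]$. On this interval, therefore, $\tau$, $\eta$ and $\cos^2\theta$ are all $1+O(\delta)$. Elsewhere they are bounded. Insert this in Eqs.\eqref{parts} and \eqref{sum}, take the limit along the sequence, and then let $\delta\to0$. The result is
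\begin{equation}
I_1/E\to1,\qquad I_2/E\to3,\qquad G_0E\to\tfrac12 . \label{lims}
\end{equation}

Next we show that $\zeta\to1$. Split $h=h_<+h_>$ at $x=x_\delta$. The ratio $\|h_>\|^2/\|h\|^2$ is the fraction of $I_2$ coming from $x>x_\delta$, which tends to zero. The kernel of $K_0$ is that of Eq.\eqref{hardy} multiplied by $\sqrt W$ on both sides, and $W\le\delta$ on the support of $h_<$. Using Eq.\eqref{dom} and $0\le K_0\le1$, we get
\[
\|Hh_<\|^2\le\big\|K_0|h_<|\big\|^2\le\big\langle|h_<|,K_0|h_<|\big\rangle\le4\delta\|h\|^2 .
\]
Since $\delta$ is arbitrary, Eqs.\eqref{kQED} and \eqref{zeta1} give $\zeta\to1$. Hence $16\pi^2f^2/E\to4$.

It remains to relate $G_0$ to $\ell$. Let $2/\delta^2\le x\le x_\delta$ and $\delta\le t\le1$. Then $\cos^2\theta(tx)\ge1-\delta$ and $A(x)/A(tx)\ge t^\delta$, so Eq.\eqref{vG} gives $v/G=\rho[1+O(\delta)]$. Integrating $x(1/G)'=-2v/G$, we find
\[
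\frac1{G(2/\delta^2)}-\frac1\delta=2\rho\,[1+O(\delta)]\,\ln\frac{\delta^2x_\delta}{2}.
\]
Here $G(2/\delta^2)/G_0\to1$. Also $M^2(x_\delta)<x_\delta$, so $\Lambda/x_\delta$ is bounded by estimate 5. Therefore $2\rho G_0\ell\to1$. With Eq.\eqref{lims}, this proves (b), and also (a) in the present case.

\vspace{4pt}
{\it Case 2: $\xi\to0$.} Eventually $v\le u$. Then $M\le1$, $1\le\tau\le3$ and $\cos^2\theta\ge x/(1+x)$. By estimate 2, $G(\Lambda)$ is bounded, and $\dot G/G\le4\rho\to0$. For fixed $a$, it follows that $W-G(\Lambda)\to0$ uniformly on $[e^{-a}\Lambda,\Lambda]$. Integrating $\dot u\ge W-\frac14$ over this interval gives $\limsup G(\Lambda)\le\frac14+\frac1a$. With estimate 3, we conclude that $G(\Lambda)\to\frac14$.

Estimate 4 now gives $\Delta'\ge A^2(1-2v-G)>0$. So $0\le\eta\le1$, and $0\le I_1\le E$ by Eq.\eqref{parts}. Since $\cos^2\theta\,(3+9\sin^2\theta)\le4$, we have $I_2\le4E$. For the converse bound, note that $\int\tau\,d\mu\le3\int d\mu\le I_2$. Moreover $\theta$ decreases, and $\cos^2\theta\ge\frac12$ on $[\Lambda/2,\Lambda]$, so that $b\le4\int d\mu\le\frac43I_2$. Thus $E\le\frac73I_2$. By Eq.\eqref{kQED}, $\kappa\le\frac23$, and so $\frac15\le\zeta\le5$. Eq.\eqref{main} gives
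\[
\tfrac{3}{35}E\le16\pi^2f^2\le21E,
\]
which implies the first part of Eq.\eqref{crit}.

For the second part, estimate 4 gives $A(1)\ge B^2(1)\ge1-G_0\ge\frac12$. So $G_0\le G(1)\le4G_0$. For $x\ge2$, restrict Eq.\eqref{vG} to $t\ge\frac12$ and use $A(x)/A(tx)\ge t^2$. This gives $v/G\ge\rho/5$. Hence
\[
\tfrac25\rho\,(\ell-\ln2)\le\frac1{G(1)}-\frac1{G(\Lambda)}\le2\rho\ell .
\]
By Eq.\eqref{sum}, $E\asymp1/G_0\asymp1+\xi\ell$. This completes (a).

\vspace{4pt}
{\it Case 3: $\xi=0$.} Now $A=1$, and Case 2 gives $g=3\alpha/4\pi\to\frac14$. So $B$ and $B'$ converge on bounded intervals to $B_*$ and $B_*'$, where $B_*$ solves Eq.\eqref{ivp} with $g=\frac14$. By estimate 3, $B_*$ exists for all $x$ and has $u<\frac12$. By estimate 2, $\liminf_{x\to\infty}u\ge\frac1{20}$, so $B_*(x)\to0$. If Eq.\eqref{AB} is written for $B_*$ with upper limit $Y$, its two sides differ by $[1-u(Y)]B_*(Y)$. This vanishes as $Y\to\infty$, so $B_*$ solves the equation without cutoff.

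Since $u<\frac12$, the function $xB_*^2$ increases. The integral \eqref{N} therefore diverges for $B_*$, and $N\to\infty$ by Fatou's lemma.

By Eq.\eqref{tail}, $b\to0$, and the tails of $E$, $I_1$ and $I_2$ are uniformly small. These integrals thus converge to their values for $B_*$. Likewise $h$, extended by zero, converges in $L^2(\mathbb R^4)$. By Eq.\eqref{hardy}, $H$ is a fixed bounded operator multiplied on both sides by the function equal to $\sqrt W$ for $p^2<\Lambda$ and zero elsewhere. This function is uniformly bounded and converges pointwise, so $H$ converges strongly. So does $R$. Because $\|HR\|\le\frac23$, the vector $\psi_1=\sum_{j\ge0}(HR)^jHh$ converges as well. Hence $\zeta$ and $f^2$ converge.

For $v=0$ we have $\eta=1-\tau\sin^2\theta$. In the limit, Eq.\eqref{parts} then gives
\[
I_1+I_2=\int(3+\tau)\,d\mu=16\pi^2f_{PS}^2 .
\]
Since $I_1\ge0$ and $\frac15\le\zeta\le2$, the first part of Eq.\eqref{landau} follows. With $0\le u\le\frac12$, Eqs.\eqref{parts} and \eqref{sum} give $2\le\int\tau\,d\mu\le3$. Also $\frac52\le(3+\tau)/\tau\le4$. So $5\le16\pi^2f_{PS}^2\le12$, which gives the second part. $\square$

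\vspace{6pt}
Part (c) shows that a finite $N$ is not necessary for a finite positive norm. It is not sufficient either. Take the Landau gauge at fixed $\Lambda$, where $N$ is always finite, and let $g$ be large. Estimate 2 gives $\cos^2\theta\le5/g$, while $\eta(\Lambda)=1-3\sin^2\theta(\Lambda)$. By Eqs.\eqref{main} and \eqref{parts},
\[
16\pi^2f^2=-2\Lambda\,[1+O(1/g)] .
\]
At strong enough coupling the massless state is therefore a ghost. The negative term comes from the sharp cutoff on the relative momentum. By Theorem 1(c), no such ghost occurs when the cutoff is placed on the exchanged momentum through a running coupling.

\vspace{10pt}
\noindent {\bf V. Conclusions}
\vspace{10pt}

The norm of the ladder Goldstone boson depends on axial-vector and tensor amplitudes that are not known in closed form. We have shown that their whole effect is one number $\zeta$, which is positive and is bounded explicitly in QED. For a running coupling, every regular positive solution of the SD equation is accompanied by exactly one massless state. That state has positive norm, and there is no tachyon.

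In quenched planar QED, the continuum limit is symmetry-breaking exactly when $m^{-2}\int dx\,B^2/(xA^2+B^2)$ stays bounded. Among fixed gauges $\xi\ge0$, only the Landau gauge meets this condition. There the full norm converges, and it lies between $1/5$ and $2$ times the Pagels-Stokar value. In every other gauge the coupling $m/f$ vanishes as $(\ln\Lambda)^{-1/2}$, and the Goldstone boson decouples.

These are statements about the ladder approximation. The bare vertex is not gauge covariant, and Eq.\eqref{log} shows that this defect affects the existence of the limit as well as the value of the critical coupling. We have controlled the residue of the Goldstone pole, taking $P\to0$ before $\Lambda\to\infty$. We have not treated timelike momenta, or self-energies that change sign. The extension to dressed vertices also remains open, since their kernels need not obey Eq.\eqref{dom}.

\vspace{20pt}

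\begin{center}
{\bf References}
\end{center}

\begin{enumerate}

\item T. Maskawa and H. Nakajima, {\it Prog. Theor. Phys.} {\bf 52}, 1326 (1974); {\bf 54}, 860 (1975).

\item R. Delbourgo and M.D. Scadron, {\it J. Phys.} {\bf G5}, 1621 (1979).

\item N. Nakanishi, {\it Phys. Rev.} {\bf 138}, B1182 (1965); {\it Prog. Theor. Phys. Suppl.} {\bf 43}, 1 (1969).

\item G. Cheng and T.K. Kuo, {\it Condition on the symmetry-breaking solution of the Schwinger-Dyson equation}, arXiv preprint (February 2001).

\item V.A. Miransky, {\it Nuovo Cimento} {\bf 90A}, 149 (1985); P.I. Fomin, V.P. Gusynin, V.A. Miransky, and Yu.A. Sitenko, {\it Riv. Nuovo Cim.} {\bf 6}, 1 (1983); C.N. Leung, S.T. Love, and W.A. Bardeen, {\it Nucl. Phys.} {\bf B273}, 649 (1986).

\item H. Pagels and S. Stokar, {\it Phys. Rev.} {\bf D20}, 2947 (1979). For its use near the critical coupling, see M. Harada, M. Kurachi, and K. Yamawaki, hep-ph/0305018.

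\item A. Barducci, R. Casalbuoni, M. Modugno, G. Pettini, and R. Gatto, hep-ph/9703304.

\item K.-I. Aoki, M. Bando, T. Kugo, M.G. Mitchard, and H. Nakatani, {\it Prog. Theor. Phys.} {\bf 84}, 683 (1990).

\item A. K{\i}z{\i}lers\"u, T. Sizer, M.R. Pennington, A.G. Williams, and R. Williams, arXiv:1409.5979.

\item K.-I. Kondo and H. Nakatani, {\it Mod. Phys. Lett.} {\bf A4}, 2155 (1989). This attribution is from memory.

\item S. Watanabe, {\it An operator-theoretical treatment of the Maskawa-Nakajima equation in the massless abelian gluon model}, arXiv:1208.5822.

\item A. Roberts, {\it Existence of decreasing Nambu solutions to the rainbow-ladder gap equation of QCD by cone compression}, arXiv:2601.11752.

\item D. Weingarten, {\it Phys. Rev. Lett.} {\bf 51}, 1830 (1983); C. Vafa and E. Witten, {\it Nucl. Phys.} {\bf B234}, 173 (1984).

\item R. Fukuda and T. Kugo, {\it Nucl. Phys.} {\bf B117}, 250 (1976).

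\end{enumerate}

\end{document}
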